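\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\W}{\mathcal W}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ui}{U_\infty}
\newcommand{\Ki}{K_\infty}
\newcommand{\red}{\rightsquigarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

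\begin{document}
\title[Finite extensions of totally real fields]{Rings of Algebraic Numbers in Finite Extensions of Totally Real Fields and Abelian Varieties Retaining Their Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a finite extension, of any degree, of a totally real algebraic extension of $\Q$. We show that if some abelian variety has finite positive rank over $U$, then $\Z$ is Diophantine over every ring of algebraic integers in $U$. For fields of infinite degree over $\Q$, earlier criteria covered only extensions of degree one and two. We also treat bigger rings, describe the Diophantine sets, and prove that the method cannot be extended to all algebraic fields.
\end{abstract}
\maketitle

\section{Introduction}

Hilbert's Tenth Problem (HTP) asked for an algorithm deciding whether a polynomial with integer coefficients has an integer zero. Davis, Putnam, Robinson and Matiyasevich proved that every recursively enumerable set of tuples of integers is Diophantine, and hence that no such algorithm exists (see \cite{Da}). One can ask the same question about zeros in other rings. In characteristic zero most negative answers have come from the following notion.

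\begin{definition}
A subset of $R^m$ is \emph{Diophantine} over a ring $R$ if it is a projection of the set of solutions in $R$ of a finite system of polynomial equations with coefficients in $R$.
\end{definition}

If $\Z$ is Diophantine over $R$, then equations over $\Z$ can be effectively translated into systems over $R$, and HTP is unsolvable over $R$.

The first such definitions over rings of integers used norm equations. In this way Denef and Lipshitz treated totally real number fields and their quadratic extensions \cite{DL,De2}. Denef also observed that an elliptic curve whose rank does not grow can serve the same purpose, and Poonen \cite{Po1} turned this into a criterion for arbitrary extensions of number fields. Generalizations of that criterion allowed Koymans and Pagano \cite{KP}, and Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}, to define $\Z$ over the ring of integers of every number field.

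Less is known in infinite degree. Extending a result of Denef, Shlapentokh proved the following.

\begin{theorem}[{\cite[Main Theorem A]{Sh}}]\label{thm:Sh}
Let $\Ki$ be a totally real algebraic extension of $\Q$. Suppose that some elliptic curve has a finitely generated Mordell--Weil group of positive rank over a finite extension $\Ui$ of $\Ki$. Then $\Z$ is Diophantine over the ring of integers of $\Ki$.
\end{theorem}

She obtained the same conclusion for quadratic extensions of $\Ki$, under a mild condition, and for certain bigger rings. Mazur, Rubin and Shlapentokh later admitted abelian varieties and removed finite generation.

\begin{theorem}[{\cite[Theorem 1.1]{MRS}}]\label{thm:MRS}
Let $U$ be an algebraic extension of a number field $K$. Let $A$ be an abelian variety over $K$ with $A(K)$ infinite and $A(U)/A(K)$ torsion. If $U$ is a number field, or a totally real field, or a quadratic extension of a totally real field, then $O_K$ is Diophantine over $O_U$.
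\end{theorem}

As far as we know this is the strongest criterion in the literature; see the recent account in \cite[Section 5]{MRS2}. The three cases reflect the available ways of bounding heights by Diophantine conditions. In a number field the bound depends on the degree over $\Q$. In the other two cases it relies on sums of squares at the real embeddings, and on all non-real embeddings inducing the same complex conjugation. Neither method applies to a general cubic extension of an infinite totally real field.

In this paper we replace the three cases by a single one: $U$ may be \emph{any finite extension of a totally real field}. In particular, the hypotheses of Theorem \ref{thm:Sh} give its conclusion for $\Ui$ itself. The new ingredient is an inequality for the absolute logarithmic height $h$. Put
\[
f(X)=\prod_{a,b=1}^{2d+1}\bigl((X-a)^2+b^2\bigr).
\]
If $x$ is an algebraic integer of degree at most $d$ over a totally real field and $f(x)\ne0$, then
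\[
3h(x)\le\frac{\log|{\mathbf N}_{\Q(x)/\Q}f(x)|}{[\Q(x):\Q]}+c_d,
\]
where $c_d$ depends only on $d$. Thus one divisibility condition bounds the height, whatever the degree of $x$ over $\Q$. The proof is a variant of Runge's method (compare \cite{Le}). Real and imaginary parts were used to bound norms in CM fields by Gy\H{o}ry \cite{Gy}. Our use of the abelian variety follows \cite{MRS} and Poonen's simplification of it \cite{Po2}.

One would like to have Theorem \ref{thm:MRS} with no condition on $U$ at all. We neither prove nor disprove that statement. We do prove that it is beyond any argument which, like those of \cite{Sh}, \cite{MRS} and this paper, uses the rank hypothesis only to confine finitely many points to a group of finite rank.

\section{Preliminary Results, Definitions and the Statement of the Main Theorems}

\begin{notation}
The following conventions hold throughout.
\begin{itemize}
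\item Algebraic extensions of $\Q$ lie in a fixed, recursively presented algebraic closure $\Qb$. Subrings contain $1$.
\item For $U\subseteq\Qb$, let $O_U$ be its ring of integers. For a set $\W$ of rational primes, let $O_{U,\W}=O_U[1/p:p\in\W]$. This ring is \emph{small} if $\W$ is finite and \emph{big} otherwise.
\item The rank of an abelian group $\Gamma$ is $\dim_\Q\Gamma\otimes\Q$.
\item A prime $q$ has \emph{finite degree index} for $U$ if $\ord_q[M:\Q]$ is bounded as $M$ runs over the number fields in $U$.
\item $\W$ is \emph{admissible} for $U$ if some non-constant monic $g\in\Z[X]$ has no root in any of the fields $\tau(U)\Q_p$, where $p\in\W$ and $\tau:U\to\Qb_p$ is an embedding. The empty set is admissible. An admissible set omits infinitely many primes, since $g$ has a root in infinitely many $\Q_p$.
\end{itemize}
\end{notation}

It is convenient to keep track of where the solutions of our equations lie.

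\begin{definition}
Let $R$ and $F$ be subrings of $\Qb$. We write $R\red F$ if there is a finite system of equations $\Phi(x,\bar y)=0$ with coefficients in $\Z$ such that
\begin{enumerate}
\item for every $x\in\Z$ the system has a solution $\bar y$ in $\Z$;
\item every solution $(x,\bar y)$ in $R$ has $x\in F$.
\end{enumerate}
\end{definition}

Thus if $R\red\Z$, then one system defines $\Z$ over all subrings of $R$.

\begin{lemma}\label{le:formal}
\begin{enumerate}
\item If $R\red F$ and $R'\subseteq R$, then $R'\red F$.
\item If $R\red F$ and $R\red F'$, then $R\red F\cap F'$.
\item If $R\red F$ and $R\cap F\red F'$, then $R\red F'$.
\item Let $K$ be a number field with $O_K\subseteq R$. Suppose that a system with coefficients in $O_K$ is solvable in $O_K$ for every $x\in\Z$, and that all its solutions in $R$ have $x\in F$. Then $R\red F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two assertions are clear. For the third, impose the first system on every variable of the second. For the fourth, let $\omega_1,\dots,\omega_n$ be a $\Z$-basis of $O_K$ and substitute $y_j=\sum_ry_{jr}\omega_r$. Each polynomial of the system becomes $\sum_r\Phi_r\omega_r$, where the $\Phi_r$ have integer coefficients. Require all the $\Phi_r$ to vanish. A solution of the old system in $O_K$ with $x\in\Z$ gives a solution of the new one in $\Z$, and a solution of the new one in $R$ gives a solution of the old one in $R$.
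\end{proof}

The next lemma is due to Denef \cite{De2}.

\begin{lemma}\label{le:nonzero}
Let $\ell\ne\ell'$ be primes which are not units in $R$. Every solution in $R$ of $vw=(1+\ell w_1)(1+\ell'w_2)$ has $v\ne0$. If $K$ is a number field and $0\ne v\in O_K$, the equation has a solution in $O_K$.
\end{lemma}
\begin{proof}
Neither factor on the right can vanish in $R$. A non-zero $v\in O_K$ divides a rational integer $m_1m_2$ with $\ell\nmid m_1$ and $\ell'\nmid m_2$. Choose $w_1,w_2\in\Z$ with $m_1\mid1+\ell w_1$ and $m_2\mid1+\ell'w_2$.
\end{proof}

So when applying Lemma \ref{le:formal}(4) to such a ring, we may use inequations, and auxiliary variables ranging over the fraction field of $R$. Values in $K$ of these variables are represented by values in $O_K$ of their numerators and denominators.

We will use the following known results.

\begin{proposition}\label{prop:known}
Let $K$ be a number field.
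\begin{enumerate}
\item $\Z$ is Diophantine over $O_K$ \cite{KP,ABHS}.
\item The valuation ring of any prime of $K$ is Diophantine over $K$ \cite[Chapter 4]{ShB}.
\item If $[K:F]=2$, some abelian variety over $F$ has the same positive rank over $F$ and over $K$ \cite[Theorem 1.1]{ABHS}.
\item If $K$ is totally real, then $K\red\Z$ \cite[Corollary 1.1(1)]{BB}.
\end{enumerate}
\end{proposition}

The last item comes from a recent preprint of Bhargava and Burungale. It is used only for case (2) of Main Theorem B. We can now state our results.

\subsection*{Main Theorem A}
Let $\Ki$ be a totally real algebraic extension of $\Q$, and let $\Ui$ be any finite extension of $\Ki$. Suppose that there is an abelian variety $A$ over $\Ui$ with $A(\Ui)$ of finite positive rank. Then a single polynomial with integer coefficients gives a Diophantine definition of $\Z$ over $O_{\Ui}$ and over all its subrings. HTP is unsolvable over each of these rings. (See Theorem \ref{thm:A}.)

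\subsection*{Main Theorem B}
Let $\Ui$ be as in Main Theorem A. The same conclusion holds for $O_{\Ui,\W}$ if either
\begin{enumerate}
\item $\W$ is finite and admissible for $\Ui$, or
\item $\W$ is admissible for the normal closure of $\Ui$ over $\Q$.
\end{enumerate}
Suppose that $\Ui$ is normal over a number field and that at least one prime has finite degree index for $\Ui$. Then every finite $\W$ satisfies (1), and for each $\varepsilon>0$ some $\W$ of natural density greater than $1-\varepsilon$ satisfies (2). (See Theorem \ref{thm:B} and Lemma \ref{le:admissible}.)

\subsection*{Main Theorem C}
Let $\Ui$ be as in Main Theorem A, and suppose that it is recursively enumerable and normal over a number field. Then a subset of $O_{\Ui}^m$ is Diophantine over $O_{\Ui}$ if and only if it is recursively enumerable and stable under $\Aut(\Ui/F)$ for some number field $F\subseteq\Ui$. (See Theorem \ref{thm:C}.)

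\subsection*{Main Theorem D}
Let $R$ be the ring of all algebraic integers, or the ring of all totally real integers with one prime inverted. Let $\Gamma$ be a group of finite rank of points of an abelian variety over the fraction field of $R$. Then $\Z$ has no Diophantine definition over $R$, even if variables ranging over $\Gamma$ are allowed. (See Theorem \ref{thm:D}.)

\begin{remark}
Main Theorems A and B contain Main Theorems A, C and D of \cite{Sh}. The results of that paper on quadratic extensions need no curve over the quadratic extension itself, so they are not special cases of ours. Section \ref{sec:examples} verifies our hypothesis unconditionally for fields such as $\Q(\sqrt[3]2,\mu_{N^\infty})$.
\end{remark}

\section{Bounds on Heights and Their Uses}

\begin{notation}\label{not:bounds}
We use the following notation in this section and the next two.
\begin{itemize}
\item $\Ki$ is totally real, $\Ui/\Ki$ is finite, $\W$ is admissible for $\Ui$, and $R=O_{\Ui,\W}$. We fix a prime $\ell\notin\W$.
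\item Put $\Qb_\infty=\C$. For $p\le\infty$ and a non-zero element $y$ of a number field $M$, let
\[
\lambda_p(y)=\frac1{[M:\Q]}\sum_{\tau:M\to\Qb_p}\log^+\frac1{|\tau y|_p},\qquad n_\W(y)=\sum_{p<\infty,\ p\notin\W}\lambda_p(y).
\]
These quantities do not depend on $M$, and $h(y)=h(1/y)=\sum_{p\le\infty}\lambda_p(y)$.
\item We put $h(0)=0$. Conjugate numbers have the same height, $h(yy')\le h(y)+h(y')$, and $h(y\pm y')\le h(y)+h(y')+\log2$.
\end{itemize}
\end{notation}

The trivial bound for the sum in the next lemma is $k^2h(y)+O(1)$. What matters is that $k^2$ can be replaced by a linear function of $k$.

\begin{lemma}\label{le:grid}
Let $y$ have degree at most $d$ over $\Ki$, and suppose that $y\ne a+bi$ for all $a,b\in\{1,\dots,k\}$. Then
\[
\sum_{a,b=1}^k\lambda_\infty(y-a-bi)\le2dk\,h(y)+dk\log(8k)+k^2\log2 .
\]
\end{lemma}
\begin{proof}
Let $M$ be a Galois number field containing $y$ and $i$. For $\tau:M\to\C$ define $y_\tau\in M$ by $\tau(y_\tau)=\overline{\tau y}$. If we extend $\tau$ to $\Qb$, then $w\mapsto\tau^{-1}(\overline{\tau w})$ is an automorphism of $\Qb$ fixing $\Ki$. Hence $y_\tau$ is a conjugate of $y$ over $\Ki$, and it takes at most $d$ values.

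Fix one such value $y'$, let $\Sigma$ be the set of $\tau$ with $y_\tau=y'$, and put
\[
u=\frac{y+y'}2,\qquad v=\frac{y-y'}{2i}.
\]
Then $y=u+vi$, and both $h(u)$ and $h(v)$ are at most $2h(y)+\log4$. For $\tau\in\Sigma$ the numbers $\tau u$ and $\tau v$ are real, so
\begin{equation}\label{eq:pyth}
|\tau(y-a-bi)|^2=|\tau u-a|^2+|\tau v-b|^2.
\end{equation}
At least one of $u,v$ lies outside $\{1,\dots,k\}$. Suppose that $u$ does; the other case is symmetric. Given $\tau\in\Sigma$, at most one integer $b$ has $|\tau v-b|<1/2$. So \eqref{eq:pyth} gives, for each $a$,
\[
\sum_{b=1}^k\log^+\frac1{|\tau(y-a-bi)|}\le\log^+\frac1{|\tau(u-a)|}+k\log2.
\]
Now $\lambda_\infty(u-a)\le h(u-a)\le2h(y)+\log(8k)$. Therefore the embeddings in $\Sigma$ contribute at most
\[
k\bigl(2h(y)+\log(8k)\bigr)+\frac{\#\Sigma}{[M:\Q]}\,k^2\log2
\]
to the sum in the lemma. It remains to add over the values of $y'$.
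\end{proof}

\begin{proposition}\label{prop:bound}
There are a monic $f\in\Z[X]$ without rational roots and a constant $c\ge0$ such that
\[
n_\W(f(x))\ge3h(x)-c\qquad\text{for all }x\in R\text{ with }f(x)\ne0.
\]
\end{proposition}
\begin{proof}
Let $\theta$ be a root of a polynomial $g$ witnessing admissibility. By the proof of the primitive element theorem, there is an integer $b_0$ with $\Q(\theta+bi)=\Q(\theta,i)$ for all integers $b>b_0$. Put
\[
\theta'=\theta+b_0i,\qquad d=[\Ui(\theta'):\Ki],\qquad k=2d+1,\qquad\alpha_{ab}=\theta'+a+bi\quad(1\le a,b\le k).
\]
Each $\alpha_{ab}$ is an algebraic integer generating $\Q(\theta,i)$. Let $f$ be the product of their $k^2$ minimal polynomials. It has no rational root. Let $x\in R$ with $f(x)\ne0$. The implied constants below do not depend on $x$.

First let $p\notin\W$ be a prime. The polynomial $f(X)/\prod(X-\alpha_{ab})$ has integral coefficients and $x$ is integral above $p$. Hence
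\begin{equation}\label{eq:outside}
\lambda_p(f(x))\ge\sum_{a,b}\lambda_p(x-\alpha_{ab}).
\end{equation}

Next let $p\in\W$, let $\tau:\Qb\to\Qb_p$, and let $\Delta$ be the discriminant of the minimal polynomial of $\alpha=\alpha_{ab}$. The field $\tau(\Ui)\Q_p$ does not contain $\tau\theta$, so it does not contain $\tau\alpha$. Some automorphism of $\Qb_p$ over this field therefore takes $\tau\alpha$ to a different root $\beta$ of the same polynomial. This automorphism is an isometry fixing $\tau x$, whence
\[
|\Delta|_p\le|\tau\alpha-\beta|_p\le\max\bigl(|\tau x-\tau\alpha|_p,|\tau x-\beta|_p\bigr)=|\tau(x-\alpha)|_p.
\]
It follows that
\begin{equation}\label{eq:inside}
\sum_{p\in\W}\lambda_p(x-\alpha)\le\log|\Delta|.
\end{equation}

Finally apply Lemma \ref{le:grid} to $y=x-\theta'$. Together with \eqref{eq:outside} and \eqref{eq:inside} it gives
\[
n_\W(f(x))\ge\sum_{a,b}\bigl(h(x-\alpha_{ab})-\lambda_\infty(x-\alpha_{ab})\bigr)-O(1)\ge(k^2-2dk)h(x)-O(1).
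\]
Since $k^2-2dk=k\ge3$, we are done.
\end{proof}

For $\W=\emptyset$ we can take $\theta=b_0=0$, and any upper bound for $[\Ui:\Ki]$ in place of $d$. This gives the inequality in the introduction. The bound will be used in the following form.

\begin{corollary}\label{cor:use}
Fix a power $C$ of $\ell$ with $\log C>c+\log2$. Let $x\in R$, suppose that $z=Cf(x)\ne0$, and let $x'$ be a conjugate of $x$ over $\Q$. Assume that $|\tau(x-x')|_p\le|\tau z|_p$ for every prime $p\notin\W$ and every $\tau:\Qb\to\Qb_p$ with $|\tau z|_p<1$. Then $x'=x$.
\end{corollary}
\begin{proof}
Otherwise
\[
3h(x)+\log2<\log C+n_\W(f(x))=n_\W(z)\le n_\W(x-x')\le h(x-x')\le2h(x)+\log2,
\]
which is impossible.
\end{proof}

\section{Properties of Abelian Varieties}

In this section we construct a Diophantine subset of a number field which approximates every rational integer. The idea of removing torsion by a congruence is taken from \cite{MRS}, and the proof of Lemma \ref{le:approx} is that of \cite[Section 4]{Po2}.

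\begin{notation}\label{not:av}
We add the following to Notation and Assumptions \ref{not:bounds}.
\begin{itemize}
\item $K\subseteq\Ui$ is a number field, and $A$ is an abelian variety over $K$ with $A(K)$ infinite and $A(\Ui)/A(K)$ torsion.
\item $A_0\subset A$ is an affine open neighborhood of the identity $O$, and $(z_1,\dots,z_m):A_0\to\Aff^m_K$ is a closed embedding taking $O$ to the origin.
\end{itemize}
\end{notation}

\begin{lemma}\label{le:rational}
There is an integer $e\ge1$ with the following property. If $P\in A_0(\Ui)$ and $|\tau z_j(P)|_\ell\le\ell^{-e}$ for all $j$ and all $\tau:\Qb\to\Qb_\ell$, then $P\in A(K)$.
\end{lemma}
\begin{proof}
Fix an embedding of $\Qb$ in the completion $\C_\ell$ of $\Qb_\ell$. The logarithm identifies an open subgroup $G$ of $A(\C_\ell)$ with a subgroup of the Lie algebra, so $G$ is torsion free. Choose $e$ so that $G$ contains every point of $A_0(\C_\ell)$ with all $|z_j|_\ell\le\ell^{-e}$. Let $P$ be as in the statement and let $\sigma\in\Gal(\Qb/K)$. Then $P$ and $\sigma P$ both lie in $G$. A non-zero multiple of $P$ lies in $A(K)$, so $\sigma P-P$ is torsion. Hence $\sigma P=P$.
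\end{proof}

Let $\Lambda$ be the set of $P\in A_0(\Ui)$ for which there are $w_0,\dots,w_m\in R$ with
\begin{equation}\label{eq:Lambda}
(1+\ell w_0)\,z_j(P)=\ell^ew_j,\qquad j=1,\dots,m.
\end{equation}
Elements of $R$ are integral above $\ell$, so $\Lambda\subseteq A(K)$ by Lemma \ref{le:rational}. Conversely, let $P\in A_0(K)$ have all $z_j(P)/\ell^e$ integral above $\ell$. These numbers have a common denominator in $\Z$ congruent to $1$ modulo $\ell$, so \eqref{eq:Lambda} is solvable in $O_K$. In particular it is solvable in $O_K$ for every $P\in\Lambda$.

Fix $P_0\in A(K)$ of infinite order, and put $P_r=[r!]P_0$. For every prime $\pp$ of $K$ the group $A(K_\pp)$ is profinite, so $P_r\to O$ in it. Thus for each $n\in\Z$ we have $[n]P_r\in\Lambda$ for all large $r$. So $\Lambda$ is infinite, and after renumbering we may assume that $z_1(\Lambda)$ is infinite. Let $T\subseteq K$ be the set of quotients
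\begin{equation}\label{eq:T}
\frac{\sum_j\gamma^jz_j(Q)}{\sum_j\gamma^jz_j(P)},\qquad P,Q\in\Lambda,\quad\gamma\in z_1(\Lambda),
\end{equation}
with non-zero denominator.

\begin{lemma}\label{le:approx}
Let $n\in\Z$ and let $S$ be a finite set of primes of $K$. Some sequence in $T$ converges to $n$ in $K_\pp$ for all $\pp\in S$.
\end{lemma}
\begin{proof}
For $\pp\in S$, let $\xi_\pp$ be the $\pp$-adic logarithm of $P_0$. It is non-zero because $P_0$ has infinite order. For large $r$ we have $[n]P_r=\exp(n\,r!\,\xi_\pp)$, and therefore
\[
z_j([n]P_r)/r!\longrightarrow n\,dz_j(\xi_\pp)\quad\text{in }K_\pp.
\]
The $dz_j$ span the cotangent space at $O$, so the polynomial $\sum_jdz_j(\xi_\pp)X^j$ is non-zero. Choose $\gamma\in z_1(\Lambda)$ which is not a root of it for any $\pp\in S$. Then \eqref{eq:T}, with $P=P_r$ and $Q=[n]P_r$, gives the required sequence.
\end{proof}

\section{Diophantine Definitions of Rational Integers for Finite Extensions of Totally Real Fields}

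We first descend to a number field.

\begin{proposition}\label{prop:descent}
Under Notation and Assumptions \ref{not:bounds} and \ref{not:av} we have $O_{\Ui,\W}\red K$.
\end{proposition}
\begin{proof}
Let $f$ and $C$ be as in Corollary \ref{cor:use}. Consider the following conditions on $x,z,u_1,\dots,u_5\in R$ and $s,t\in\Ui$:
\begin{gather}
z=Cf(x),\qquad z\ne0,\label{eq:s1}\\
s,t\in T,\qquad s\ne0,\label{eq:s2}\\
s(1+zu_1)=zu_2,\label{eq:s3}\\
u_3=su_4,\qquad(x-t)(1-u_3)=su_5.\label{eq:s4}
\end{gather}
By \eqref{eq:Lambda}, \eqref{eq:T} and Lemma \ref{le:nonzero}, they can be written as a system over $R$ with coefficients in $O_K$. The additional variables can be taken in $O_K$ whenever $x$ and the $u_j$ lie in $O_K$. We check the two hypotheses of Lemma \ref{le:formal}(4).

Suppose that the conditions hold, and let $\sigma\in\Gal(\Qb/K)$. Take a prime $p\notin\W$ and an embedding $\tau:\Qb\to\Qb_p$ with $|\tau z|_p<1$. Both $\tau$ and $\tau\sigma$ map $R$ into the valuation ring. From \eqref{eq:s3} we get $|\tau s|_p\le|\tau z|_p<1$. Since $T\subseteq K$, the automorphism $\sigma$ fixes $s$ and $t$. By the first equation of \eqref{eq:s4}, the image of $1-u_3$ under either embedding is a unit. The second equation then gives
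\[
|\tau(x-t)|_p\le|\tau s|_p,\qquad|\tau(\sigma x-t)|_p\le|\tau s|_p.
\]
Hence $|\tau(x-\sigma x)|_p\le|\tau z|_p$, and Corollary \ref{cor:use} shows that $\sigma x=x$. So $x\in K$.

Now let $x\in\Z$. Then $z=Cf(x)$ is a non-zero rational integer divisible by $\ell$. By Lemma \ref{le:approx} there is a non-zero $s\in T$ such that $s/z$ is a unit at every prime of $K$ dividing $z$. The denominator ideal of $s/z$ is prime to $z$, so it contains an element $1+zu_1$ with $u_1\in O_K$. This solves \eqref{eq:s3} in $O_K$.

Let $\mathfrak a=sO_K\cap O_K$ be the numerator ideal of $s$. By Lemma \ref{le:approx} again, there is $t\in T$ such that $(x-t)/s$ is integral at every prime dividing $\mathfrak a$. Its denominator ideal $\mathfrak b$ is then prime to $\mathfrak a$. Choosing $u_3\in\mathfrak a$ with $1-u_3\in\mathfrak b$ solves \eqref{eq:s4} in $O_K$.
\end{proof}

\begin{theorem}\label{thm:A}
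Let $\Ui$ be a finite extension of a totally real field $\Ki$, and let $A$ be an abelian variety of finite positive rank over $\Ui$. Then $O_{\Ui}\red\Z$, by means of a single polynomial.
\end{theorem}
\begin{proof}
Choose a number field $K\subseteq\Ui$ over which $A$, and a maximal independent set of points of $A(\Ui)$, are defined. Then $A(K)$ is infinite and $A(\Ui)/A(K)$ is torsion. Proposition \ref{prop:descent} with $\W=\emptyset$ gives $O_{\Ui}\red K$. Proposition \ref{prop:known}(1) and Lemma \ref{le:formal}(4) give $O_K\red\Z$. Hence $O_{\Ui}\red\Z$ by Lemma \ref{le:formal}(3).

Let $q>[\Ui:\Ki]$ be an odd prime. The polynomial $X^q-2$ has no totally real root, so it is irreducible over $\Ki$ and has no root in $\Ui$. Over $\Ui$, two equations $\Phi_1=\Phi_2=0$ are therefore equivalent to the one equation $\Phi_1^q-2\Phi_2^q=0$. Repeating this step reduces any system to one polynomial.
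\end{proof}

\section{Diophantine Definitions of Rational Integers over Small and Big Rings}

\begin{theorem}\label{thm:B}
Let $\Ui$ be as in Theorem \ref{thm:A}. Then $O_{\Ui,\W}\red\Z$, by means of a single polynomial, in each of the following cases:
\begin{enumerate}
\item $\W$ is finite and admissible for $\Ui$;
\item $\W$ is admissible for the normal closure of $\Ui$ over $\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $K$ as in the previous proof. In both cases $O_{\Ui,\W}\red K$ by Proposition \ref{prop:descent}, and equations can be combined as before. So it suffices to show that $O_{K,\W}\red\Z$.

In case (1), Proposition \ref{prop:known}(2) expresses integrality at the finitely many primes above $\W$ by a system over $K$. By Lemmas \ref{le:nonzero} and \ref{le:formal}(4) we get $O_{K,\W}\red O_K$, and we already know that $O_K\red\Z$.

In case (2), $\W$ is admissible for the normal closure $K'$ of $K$. Let $F$ be the fixed field of a non-trivial complex conjugation of $K'$. By Proposition \ref{prop:known}(3), we can apply Proposition \ref{prop:descent} to the extension $K'/F$, and so $O_{K',\W}\red F$. Intersecting over all complex conjugations gives $O_{K',\W}\red K^+$, where $K^+$ is the maximal totally real subfield of $K'$. Proposition \ref{prop:known}(4) and Lemma \ref{le:formal} finish the proof.
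\end{proof}

\begin{lemma}\label{le:admissible}
Let $U$ be normal over a number field $F$, and let $q$ have finite degree index for $U$. Let $U'$ be the normal closure of $U$ over $\Q$. Then every finite set of primes is admissible for $U'$, and so are some sets of natural density arbitrarily close to $1$.
\end{lemma}
\begin{proof}
Let $F'$ be the normal closure of $F$. The field $U'$ is the compositum of the finitely many conjugates of $U$. So $\Gal(U'/F')$ embeds in a finite power of $\Gal(U/F)$, and its $q$-Sylow subgroups are finite. Hence there is $t$ such that no number field in $U'$ has degree divisible by $q^{t+1}$. The local degrees of a Galois number field divide its degree. Thus no element of a field $\tau(U')\Q_p$ has degree over $\Q_p$ divisible by $q^{t+1}$.

For a finite set of primes, take $g$ monic of degree $q^{t+1}$ and irreducible modulo each of them. For the second assertion, let $g$ be the minimal polynomial of an integral generator of a cyclic extension of $\Q$ of degree $q^s$, with $s>t$. Let $\W$ consist of the unramified primes whose Frobenius element has order at least $q^{t+1}$. Then $\W$ is admissible, and its density is $1-q^{t-s}$ by the Chebotarev Density Theorem.
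\end{proof}

\section{Diophantine Definitions of Recursively Enumerable Sets}

In this section $U$ is a finite extension of a totally real field, and we assume that $\Z$ is Diophantine over $O_U$. Recursively enumerable relations on $\Z$ are then Diophantine over $O_U$. We pass to relations on $O_U$ by defining the evaluation of polynomials from their codes, in the spirit of Denef's work on $\Z[T]$ \cite{De1}. Let $(q_e)_{e\ge0}$ be a recursive enumeration of $\Z[X]$.

\begin{lemma}\label{le:eval}
The set $\{(e,y,u)\in\Z_{\ge0}\times O_U^2:u=q_e(y)\}$ is Diophantine over $O_U$.
\end{lemma}
\begin{proof}
Take $f$ and $c$ from Proposition \ref{prop:bound} with $\W=\emptyset$. Enlarge $c$ to an integer bounding the heights of the roots of $f$. If $v\mid w$ in $O_U$ and $w\ne0$, then $n_\emptyset(v)\le n_\emptyset(w)\le h(w)$. So for $H\in\Z_{>0}$ the conditions
\begin{equation}\label{eq:H}
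f(y)^2\mid Hf(y),\qquad f(u)^2\mid Hf(u)
\end{equation}
imply that $h(y)$ and $h(u)$ are at most $c+\log H$. Any $y,u\in O_U$ satisfy \eqref{eq:H} for some $H$.

From $e$ and $H$ we can compute an integer $b\ge1$ such that \eqref{eq:H} implies $h(y)\le b$ and $h(u-q_e(y))\le b$. Put $N=3^{2b+c+1}$, and let $\sum_{j<\deg f}r_jX^j$ be the remainder of $q_e(X)$ on division by $f(X-N)$. The integers $N$ and $r_j$ are recursive functions of $(e,H)$. It is therefore a Diophantine condition on $(e,y,u)$ that some $H\in\Z_{>0}$ satisfies \eqref{eq:H} and
\begin{equation}\label{eq:div}
f(y-N)\ \Big|\ u-\sum_jr_jy^j.
\end{equation}
Note that \eqref{eq:div} is equivalent to $f(y-N)\mid u-q_e(y)$, so the condition holds when $u=q_e(y)$.

Conversely, suppose that it holds. Then $h(y-N)\ge\log N-b-\log2>b+c$. Hence $f(y-N)\ne0$, and Proposition \ref{prop:bound} gives $n_\emptyset(f(y-N))>b\ge h(u-q_e(y))$. By \eqref{eq:div} this forces $u=q_e(y)$.
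\end{proof}

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item Let $B\subseteq\Qb^m$ be recursively enumerable and stable under $\Gal(\Qb/F)$ for a number field $F\subseteq U$. Then $B\cap O_U^m$ is Diophantine over $O_U$.
\item If $U$ is recursively enumerable and normal over a number field, the Diophantine subsets of $O_U^m$ are exactly the recursively enumerable subsets stable under $\Aut(U/F)$ for some number field $F\subseteq U$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\kappa\in O_F$ generate $F$, and let $B'$ be the set of all conjugates over $\Q$ of the tuples in $B\times\{\kappa\}$. Then $B'$ is recursively enumerable, and $(\bar x,\kappa)\in B'$ if and only if $\bar x\in B$. So we may assume that $F=\Q$.

Let $E$ be the set of tuples $(e_0,\dots,e_m,a)$, with $a\in\Z_{>0}$, such that $q_{e_0}$ is monic and irreducible and $(q_{e_1}(y)/a,\dots,q_{e_m}(y)/a)\in B$ for one, and hence for every, root $y$ of $q_{e_0}$. This set is recursively enumerable. A tuple $\bar x\in O_U^m$ lies in $B$ if and only if there are a tuple in $E$ and $y\in O_U$ with
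\[
q_{e_0}(y)=0,\qquad ax_j=q_{e_j}(y)\quad(j=1,\dots,m).
\]
Indeed, for $\bar x\in B$ we can take for $y$ an integral generator of $\Q(\bar x)$. Now apply Lemma \ref{le:eval}.

(2) A Diophantine set is recursively enumerable, and is stable under the automorphisms fixing the coefficients of its definition. For the converse, enlarge $F$ so that $U/F$ is normal and use (1).
\end{proof}

\section{Limitations of Groups of Finite Rank}

\begin{definition}
Let $R\subseteq\Qb$ be a ring with fraction field $U$, let $A$ be an abelian variety over $U$, and let $\Gamma\subseteq A(U)$ be a subgroup. A set $D\subseteq R$ is \emph{$\Gamma$-Diophantine} if there is a constructible set $V\subseteq\Aff^1\times\Aff^m\times A^r$, defined over $U$, with
\[
D=\{x\in R:(x,\bar y,P)\in V\text{ for some }\bar y\in R^m,\ P\in\Gamma^r\}.
\]
\end{definition}

The assumption that $A(\Ui)/A(K)$ is torsion entered Proposition \ref{prop:descent} only through the inclusion $\Lambda\subseteq A(K)$. Without that assumption, the same proof produces an $A(K)$-Diophantine set between $\Z$ and $K$. We now show that this last statement becomes false if either the finiteness of $[\Ui:\Ki]$ or the admissibility of $\W$ is dropped. We need the following case of a theorem of Moret-Bailly, obtained by applying it to the closure of $Y$ in affine space over $O_F[1/N]$.

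\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]\label{thm:MB}
Let $F$ be a number field and $N\ge1$. Let $Y$ be a smooth, geometrically irreducible, locally closed subvariety of an affine space over $F$, having a point with coordinates in $O_F[1/N]$. Let $\Sigma$ be a non-empty proper subset of the set of places of $F$ dividing $N\infty$. For $v\in\Sigma$, let $F'_v/F_v$ be a finite Galois extension, and let $\Omega_v\subseteq Y(F'_v)$ be non-empty, open and Galois stable. Then some point of $Y(\Qb)$ has coordinates integral over $O_F[1/N]$ and is mapped into $\Omega_v$ by every $F$-embedding $\Qb\to\overline{F_v}$, for every $v\in\Sigma$.
\end{theorem}

\begin{theorem}\label{thm:D}
Let $R=O_U$ with $U=\Qb$, or let $R=O_U[1/p]$ with $U$ the field of all totally real numbers. Let $\Gamma\subseteq A(U)$ have finite rank. Then every $\Gamma$-Diophantine set $D\subseteq R$ containing $\Z$ contains numbers of arbitrarily large degree over $\Q$.
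\end{theorem}
\begin{proof}
Replacing $(A,\Gamma)$ by $(A^r,\Gamma^r)$, we may assume that $r=1$. Let $\pi:V\to A$ be the projection. We can write $V$ as a finite union of locally closed subvarieties $V'$ over $U$, each of one of the following kinds:
\begin{enumerate}
\item[(a)] the image of $V'$ under $(x,\pi)$ has finite fibres over $A$;
\item[(b)] for every $P\in A$, the map $x:V'_P\to\Aff^1$ is smooth, where $V'_P$ is the fibre over $P$.
\end{enumerate}
Indeed, let $V'$ be irreducible and let $S$ be the closure of $\pi(V')$. If $x$ is algebraic over the function field of $S$, a dense open subset of $V'$ is of kind (a). Otherwise $V'\to\Aff^1\times S$ is dominant, hence smooth on a dense open subset, which is of kind (b). Noetherian induction gives the decomposition.

For each $n\in\Z$ choose $(n,\bar y_n,P_n)\in V$ with $\bar y_n\in R^m$ and $P_n\in\Gamma$. By Lemma \ref{le:ML} of the Appendix, these points cannot all lie in pieces of kind (a). Fix $n$ such that the point lies in a piece $V'$ of kind (b). Let $Y\subseteq\Aff^{1+m}$ be the connected component of $V'_{P_n}$ containing $(n,\bar y_n)$. It is smooth and has a $U$-point, so it is geometrically irreducible. Choose a number field $F\subseteq U$ over which $Y$ and this point are defined.

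Fix an integer $j\ge2$ and a prime $\ell$, with $\ell\ne p$ in the second case. For each $v\mid\ell$, choose a finite Galois extension $F'_v/F_v$ with ramification index divisible by $j$. Let $\Omega_v$ be the set of points of $Y(F'_v)$ with integral coordinates and
\[
\ord_v(x-n)\in\tfrac1j+\Z,
\]
where $\ord_v$ is normalized on $F$. This set is open and Galois stable. It is non-empty because, by the implicit function theorem, the values of $x$ at integral points of $Y(F'_v)$ fill a neighborhood of $n$.

In the first case take $N=\ell$ and $\Sigma=\{v\mid\ell\}$. In the second take $N=p\ell$ and $\Sigma=\{v\mid\ell\infty\}$, with $F'_v=\R$ and $\Omega_v=Y(\R)$ for $v\mid\infty$. In either case Theorem \ref{thm:MB} gives a point of $Y$ with coordinates in $R$. Its first coordinate lies in $D$ and has degree at least $j$ over $F$.
\end{proof}

\begin{remark}
This does not give a counterexample to Theorem \ref{thm:MRS} for arbitrary fields. For that one would also have to keep the rank of $A$ from growing in the fields generated by the new points, and we do not know how to do so.
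\end{remark}

\section{Examples}\label{sec:examples}

Let $\mu_{N^\infty}$ be the group of roots of unity of order dividing a power of $N$. Kato \cite[Theorem 14.4]{Ka} proved that if $B$ is a quotient over $\Q$ of a modular Jacobian $J_1(M)$, then $B(\Q(\mu_{N^\infty}))$ is finitely generated. This is known to give a definition of $\Z$ over the integers of finitely ramified abelian extensions of $\Q$ (see \cite{MRS}). Our results extend this to some non-abelian fields.

\begin{theorem}
Let $F$ be a finite abelian extension of an imaginary quadratic field $F_0$, let $N\ge1$, and let $U=F(\mu_{N^\infty})$. Then $\Z$ is Diophantine over every subring of $O_{U,\W}$, for every finite set $\W$. The Diophantine sets over $O_U$ are those described in Theorem \ref{thm:C}(2).
\end{theorem}
\begin{proof}
A Hecke character $\psi$ of $F_0$ of infinity type $(1,0)$ gives a newform of weight two, and hence a quotient $A_\psi$ of some $J_1(M)$. As $\psi$ varies, the constituents of $V_\ell(A_\psi)\otimes\Qb_\ell$ are exactly the representations $\Ind\psi$ induced from the corresponding $\ell$-adic characters (see \cite{Ri}). Twisting by a Dirichlet character, we can choose $\psi$ so that the nebentypus has order greater than two. The coefficient field is then larger than $\Q$, so $A=A_\psi$ has dimension at least two.

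Map $X_1(M)$ to $A$ using a rational cusp as base point. The image is a curve through $O$ generating $A$, so it is not a translate of an abelian subvariety. By Theorem \ref{thm:ML} it contains only finitely many torsion points. On the other hand, $X_1(M)$ has infinitely many points with complex multiplication by orders of $F_0$, and they are defined over abelian extensions of $F_0$. Hence $A(F')$ has positive rank for some finite abelian extension $F'$ of $F_0$ containing $F$.

Let $B$ be the Weil restriction of $A_{F'}$ to $\Q$. Over $\Qb_\ell$, its Tate module is a sum of representations
\[
\Ind\psi'\otimes\Ind\chi\cong\Ind(\psi'\chi)\oplus\Ind(\psi'\chi^c).
\]
Here $\psi'$ has infinity type $(1,0)$, $\chi$ is a character of $\Gal(F'/F_0)$, and $\chi^c$ is its conjugate under $\Gal(F_0/\Q)$. The characters $\psi'\chi$ and $\psi'\chi^c$ again have infinity type $(1,0)$. By Faltings' isogeny theorem \cite{Fa1}, every simple factor of $B$ is therefore a quotient of a modular Jacobian. By Kato's theorem,
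\[
B(\Q(\mu_{N^\infty}))=A\bigl(F'\otimes_\Q\Q(\mu_{N^\infty})\bigr)
\]
has finite rank. So its direct factor $A(\Ui)$, where $\Ui=F'(\mu_{N^\infty})$, has finite positive rank.

The field $\Ui$ is a finite extension of the maximal real subfield of $\Q(\mu_{N^\infty})$. It is normal over $F'$, and every prime not dividing $N$ has finite degree index for it. Theorem \ref{thm:B}(1) and Lemma \ref{le:admissible} give the first assertion. Theorem \ref{thm:C}, applied to $U$, gives the second.
\end{proof}

For example, $\Z$ is Diophantine and HTP is unsolvable over the ring of integers of $\Q(\sqrt[3]2,\mu_{N^\infty})$ for every $N$. This field is not contained in a quadratic extension of a totally real field, because $X^3-2$ is irreducible over every totally real field. So for $N>1$ it is not covered by \cite{Sh} or \cite{MRS}.

\section{Appendix}

Here we prove the lemma used in Theorem \ref{thm:D}. All varieties are over $\Qb$. We use the Mordell--Lang conjecture, proved in \cite{Fa2,Mc}.

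\begin{theorem}\label{thm:ML}
An irreducible closed subvariety of an abelian variety, in which the points of a subgroup of finite rank are Zariski dense, is a translate of an abelian subvariety.
\end{theorem}

\begin{lemma}\label{le:ML}
Let $\Gamma\subseteq A(\Qb)$ have finite rank, and let $Z\subseteq\Aff^1\times A$ be constructible with finite fibres over $A$. Then there is a positive integer $n$ such that $(n,P)\notin Z$ for all $P\in\Gamma$.
\end{lemma}
\begin{proof}
Suppose that for every $n>0$ there is $w_n=(n,P_n)\in Z$ with $P_n\in\Gamma$. Call a set of positive integers \emph{large} if it has positive upper density. Choose a closed set $X\subseteq\Aff^1\times A$, minimal subject to $S=\{n:w_n\in X\}$ being large. For every large $S'\subseteq S$, the points $w_n$ with $n\in S'$ are dense in $X$.

There are infinitely many $m>0$ for which $S\cap(S-m)$ is large. Indeed, let $\delta$ be the upper density of $S$, let $J>1/\delta$, and let $a\ge1$. The sets $S-a,\dots,S-Ja$ all have density $\delta$ along the same sequence of intervals, so two of them have large intersection. Thus some positive multiple of $a$ is such an $m$.

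For a closed set $Y\subseteq(\Aff^1\times A)\times X\times X$ put
\[
S_m(Y)=\{n:(w_m,w_n,w_{m+n})\in Y\},\qquad M(Y)=\{m:S_m(Y)\text{ is large}\}.
\]
By the previous paragraph we can choose $Y$ minimal subject to $M(Y)$ being infinite. Then $Y$ is irreducible, and the triples with $m\in M(Y)$ and $n\in S_m(Y)$ are dense in it. Write $(x_j,\pi_j)$, $j=1,2,3$, for the three projections of $Y$ to $\Aff^1\times A$. The function $x_1$ is non-constant, and
\begin{equation}\label{eq:add}
x_1+x_2=x_3.
\end{equation}

Let $B\subseteq A^3$ be the closure of $(\pi_1,\pi_2,\pi_3)(Y)$, and let $B_j$ be its projections. By Theorem \ref{thm:ML}, all of these are translates of abelian subvarieties. For each $m\in M(Y)$, both the $w_n$ and the $w_{m+n}$ with $n\in S_m(Y)$ are dense in $X$. Hence the projections
\begin{equation}\label{eq:onto}
B\to B_1\times B_2,\qquad B\to B_1\times B_3
\end{equation}
are surjective. The constructible set $Z$ contains a dense subset of the closure of $(x_j,\pi_j)(Y)$, and so a dense open subset of it. Therefore $x_j$ is algebraic over $\Qb(B_j)$. In particular $\Qb(Y)$ is algebraic over $\Qb(B)$, and the translation invariant vector fields on $B$ extend uniquely to commuting derivations of $\Qb(Y)$.

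Let $\xi,\eta$ be invariant vector fields on $B_1$, extended to the field $\Qb(B_1)(x_1)$. By \eqref{eq:onto} there are invariant vector fields $\partial,\partial'$ on $B$ which project to $(\xi,0)$ on $B_1\times B_2$ and to $(\eta,0)$ on $B_1\times B_3$, respectively. Then $\partial x_2=\partial'x_3=0$, and \eqref{eq:add} gives
\[
\xi\eta\,x_1=\partial\partial'x_1=\partial\partial'x_3-\partial'\partial x_2=0.
\]
As $\xi$ is arbitrary, $\eta x_1$ is constant for every $\eta$. So $dx_1$ is the pullback of an invariant differential on $B_1$. On the normalization of $B_1$ in $\Qb(B_1)(x_1)$, the form $dx_1$ thus has no pole along any prime divisor, and hence neither does $x_1$. This variety is normal and projective, so $x_1$ is constant, a contradiction.
\end{proof}

\end{document}
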